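# A test-function proof of the stochastic invariance theorem for closed sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber, Bouchard and Illand characterized the closed sets in which a diffusion can stay, assuming that the covariance matrix is $C^{1,1}_{\rm loc}$ while the volatility is only continuous. We give a short proof. The hard direction, necessity, follows by maximizing one explicit family of test functions. It needs no probability beyond Dynkin's formula, treats all normal vectors directly, and works for a $C^1$ covariance.

## 1. The theorem

Let $\mathcal D\subset\mathbb R^d$ be closed, and consider
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t. \tag{SDE}$$
Write $\mathbb S^d$ for the symmetric $d\times d$ matrices. We assume:

* **(H1)** $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ are continuous and have at most linear growth.
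* **(H2)** There is $C\in C^1(\mathbb R^d,\mathbb S^d)$ with $C=\sigma\sigma^\top$ on $\mathcal D$.

Outside $\mathcal D$, the matrix $C$ need not be positive semidefinite. The generator and the normal cone at $x\in\mathcal D$ are
$$L\varphi=\langle b,\nabla\varphi\rangle+\tfrac12\operatorname{Tr}(C\,\nabla^2\varphi),$$
$$N(x)=\{u\in\mathbb R^d:\ \langle u,y-x\rangle\le o(|y-x|)\text{ as }y\to x\text{ in }\mathcal D\}.$$
For a matrix $M$, we write $M^j$ for its $j$-th column and $M^+$ for its Moore–Penrose pseudoinverse.

**Theorem.** *Under (H1) and (H2), the following are equivalent.*

**(I)** *For every $x\in\mathcal D$, (SDE) has a weak solution with $X_0=x$ and $X_t\in\mathcal D$ for all $t\ge0$, almost surely.*

**(M)** *$L\varphi(x)\le0$ whenever $\varphi\in C^2(\mathbb R^d)$ attains its maximum over $\mathcal D$ at $x$.*

**(N)** *For all $x\in\mathcal D$ and $u\in N(x)$,*
$$C(x)u=0\qquad\text{and}\qquad\Big\langle u,\ b(x)-\frac12\sum_{j=1}^d DC^j(x)\,(CC^+)^j(x)\Big\rangle\le0 .$$

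### Previous results

Conditions of type (M) are classical; see Ethier and Kurtz [10, Theorem 4.5.4] and Bardi and Jensen [4]. The difficulty is to replace them by a condition on first-order normals. For $\sigma$ of class $C^{1,1}$ this was done by Da Prato and Frankowska [9], building on work of Doss. Buckdahn, Quincampoix, Rainer and Teichmann [7] gave another proof for smooth $\sigma$, by stochastic Taylor expansion.

The equivalence (I)⇔(N) for $C\in C^{1,1}_{\rm loc}$ is the main theorem of Abi Jaber, Bouchard and Illand [1, Theorem 2.3]. Their proof of necessity uses:

* a smooth spectral decomposition of $C$, with a change of variables to separate repeated eigenvalues;
* a rotation of the Brownian motion, followed by conditioning on some of its coordinates;
* an Itô formula for $C^{1,1}$ functions, obtained from Komlós's lemma;
* almost sure small-time asymptotics of double stochastic integrals;
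* a reduction to proximal normals.

Abi Jaber [2] adapted this argument to jump-diffusions. Abi Jaber and Tappe [3] recently extended the theorem to Hilbert spaces, for $C$ of class $C^2$ and proximal normals. All three papers prove (I)⇒(N)⇒(M)⇒(I). I know of no earlier proof simpler than that of [1].

### What is new

The new step is a direct calculus proof of (M)⇒(N), given in Section 2. Since (I)⇒(M) is immediate, it replaces all five ingredients above, that is, the whole of Section 3 of [1].

It also weakens the hypothesis from $C^{1,1}_{\rm loc}$ to $C^1$. For example, $\sigma(x)=|x|^\alpha$ on $\mathcal D=[0,\infty)$ with $\frac12<\alpha<1$ is now covered.

Section 3 proves (N)⇒(M) by a streamlined form of the argument in [1]. The implication (M)⇒(I) is classical, and [1] obtains it by citing [10]. A reader who accepts it needs only Sections 2 and 3. For completeness, Section 4 proves it using finite Markov chains, so that no invariance theorem, stochastic or deterministic, is assumed.

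### Notation

Given $x\in\mathcal D$ and $u\in\mathbb R^d$, put
$$C_0=C(x),\qquad P=C_0C_0^+=C_0^+C_0,\qquad Q=I-P.$$
Thus $P$ and $Q$ are the orthogonal projections onto the range and the kernel of $C_0$. Let $A$ be the Jacobian at $x$ of $y\mapsto C(y)u$, so that $Av=\partial_vC(x)\,u$.

Since $\partial_vC$ is symmetric, $\langle u,DC^j(x)v\rangle=\langle e_j,Av\rangle$. Taking $v=Pe_j$ and summing over $j$ shows that the inequality in (N) is
$$\langle u,b(x)\rangle\le\tfrac12\operatorname{Tr}(AP). \tag{1}$$

## 2. Necessity

### Proof of (I)⇒(M)

Let $\varphi$ attain its maximum over $\mathcal D$ at $x$. Take a $\mathcal D$-valued solution $X$ started at $x$, and let $\tau>0$ be its exit time from the unit ball around $x$. By Dynkin's formula,
$$0\ge\mathbb E\,\varphi(X_{t\wedge\tau})-\varphi(x)=\mathbb E\int_0^{t\wedge\tau}L\varphi(X_s)\,ds .$$
Divide by $t$ and let $t\downarrow0$. Dominated convergence gives $L\varphi(x)\le0$. ∎

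### Proof of (M)⇒(N)

If $\varphi\in C^2$ attains its maximum over $\mathcal D$ at $y$, then so does $e^{\lambda\varphi}$ for every $\lambda>0$. Applying (M) to it gives $L\varphi+\frac\lambda2\langle\nabla\varphi,C\nabla\varphi\rangle\le0$ at $y$. Since $\lambda$ is arbitrary and $C(y)$ is positive semidefinite,
$$C(y)\nabla\varphi(y)=0. \tag{2}$$

Fix $x\in\mathcal D$, $u\in N(x)$ and $\varepsilon>0$. Translate so that $x=0$. The symmetric matrix $H=\frac12(C_0^+A+A^\top C_0^+)+\varepsilon I$ satisfies
$$\langle z,Hz\rangle=\langle C_0^+z,Az\rangle+\varepsilon|z|^2,\qquad \operatorname{Tr}(HC_0)=\operatorname{Tr}(AP)+\varepsilon\operatorname{Tr}C_0. \tag{3}$$
We would like to apply (M) to $\langle u,y\rangle-\frac12\langle y,Hy\rangle$ at $0$, but this function need not be maximal there. So we subtract a penalty. For $0<h\le1$, set
$$\varphi_h(y)=\langle u,y\rangle-\tfrac12\langle y,Hy\rangle-h\,p(y/h),\qquad p(z)=|Qz|^2+(|z|^2-1)_+^3 .$$
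The function $p$ is $C^2$, nonnegative and grows like $|z|^6$. Moreover,
$$\langle Pz,\nabla p(z)\rangle=6(|z|^2-1)_+^2\,|Pz|^2\ge0. \tag{4}$$
Since $\varphi_h\to-\infty$ at infinity, it attains its maximum over $\mathcal D$ at some point $y_h=hz_h$.

**Step 1: $C_0u=0$.** The inequality $\varphi_h(y_h)\ge\varphi_h(0)=0$ reads
$$p(z_h)\le\langle u,z_h\rangle-\tfrac h2\langle z_h,Hz_h\rangle .$$
Hence $(z_h)$ is bounded. From now on let $h\to0$ along a sequence for which $z_h$ converges, say to $z$. Then $p(z)\le\langle u,z\rangle$. Also $\langle u,z\rangle\le0$, because $hz_h\in\mathcal D$ and $u\in N(0)$. So $p(z)=0$, which gives $Pz=z$ and $\nabla p(z)=0$. Therefore
$$u_h:=\nabla\varphi_h(y_h)=u-hHz_h-\nabla p(z_h)\longrightarrow u .$$
By (2), $C(y_h)u_h=0$. In the limit, $C_0u=0$.

**Step 2: $z=0$.** Since $C$ is differentiable at $0$,
$$E_h:=\frac{C(y_h)-C_0}{h}\longrightarrow\partial_zC(0).$$
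Using first $C_0u=0$ and then $C(y_h)u_h=0$, we get
$$C_0\big(Hz_h+h^{-1}\nabla p(z_h)\big)=-h^{-1}C_0u_h=E_hu_h .$$
Take the inner product with $C_0^+z_h$ and use (4):
$$\langle Pz_h,Hz_h\rangle\le\langle C_0^+z_h,E_hu_h\rangle .$$
Since $Pz=z$ and $E_hu_h\to Az$, the limit is $\langle z,Hz\rangle\le\langle C_0^+z,Az\rangle$. By (3) this says $\varepsilon|z|^2\le0$. Thus $z=0$, and consequently $E_h\to0$.

**Step 3: the drift inequality.** For small $h$ we now have $|z_h|<1$, so $\nabla^2\varphi_h(y_h)=-H-2Q/h$. By (M) and $QC_0=0$,
$$0\ge L\varphi_h(y_h)=\langle u_h,b(y_h)\rangle-\tfrac12\operatorname{Tr}\big(HC(y_h)\big)-\operatorname{Tr}(QE_h).$$
Letting $h\to0$ and using (3) gives
$$\langle u,b(0)\rangle\le\tfrac12\operatorname{Tr}(AP)+\tfrac\varepsilon2\operatorname{Tr}C_0 .$$
Since $\varepsilon>0$ was arbitrary, (1) holds. ∎

Composing a test function with a convex function to obtain (2) is a standard device; compare [11]. Following the maximum point of a penalized function is standard in viscosity theory [8]. The point here is that (2) forces the maximum point to lie within $o(h)$ of $x$. A penalty of curvature $1/h$ along $\ker C(x)$ then contributes nothing in the limit.

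## 3. Proof of (N)⇒(M)

As in [1, Proposition 4.1], which follows [9], we move along the vector fields $C(\cdot)w$. The distance estimate is the classical one of Bony [5] and Brezis [6].

Let $x\in\mathcal D$ and $w\in\mathbb R^d$. Let $\gamma\in C^2([0,\delta],\mathbb R^d)$ be a local solution of
$$\gamma'=C(\gamma)w,\qquad\gamma(0)=x.$$

**The curve stays in $\mathcal D$.** The function $f(t)=\operatorname{dist}(\gamma(t),\mathcal D)^2$ is Lipschitz. Let $t\in(0,\delta)$ be a point where it is differentiable, and let $\pi\in\mathcal D$ be nearest to $\gamma(t)$.

For all $y\in\mathcal D$ we have $2\langle\gamma(t)-\pi,y-\pi\rangle\le|y-\pi|^2$. So $\gamma(t)-\pi\in N(\pi)$, and (N) gives $C(\pi)(\gamma(t)-\pi)=0$. Also $f(s)\le|\gamma(s)-\pi|^2$, with equality at $s=t$. Hence
$$f'(t)=2\langle\gamma(t)-\pi,\ C(\gamma(t))w\rangle=2\big\langle\gamma(t)-\pi,\ (C(\gamma(t))-C(\pi))w\big\rangle\le Kf(t).$$
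Here $K$ does not depend on $t$, because $C$ is Lipschitz on bounded sets. Since $f(0)=0$, Gronwall's lemma gives $f\equiv0$.

**Differentiating twice.** Suppose $\varphi\in C^2$ attains its maximum over $\mathcal D$ at $x$. Put $u=\nabla\varphi(x)\in N(x)$ and $G=\nabla^2\varphi(x)$. The function $\varphi\circ\gamma$ is maximal at $0$, and its derivative there is $\langle u,C_0w\rangle=0$. Therefore
$$0\ge(\varphi\circ\gamma)''(0)=\langle w,(C_0GC_0+AC_0)w\rangle .$$
This holds for every $w$. Summing over the columns $w$ of $(C_0^+)^{1/2}$ gives
$$0\ge\operatorname{Tr}\big((C_0GC_0+AC_0)C_0^+\big)=\operatorname{Tr}(GC_0)+\operatorname{Tr}(AP).$$
Together with (1), this yields $L\varphi(x)=\langle u,b(x)\rangle+\frac12\operatorname{Tr}(GC_0)\le0$. ∎

## 4. The classical implication (M)⇒(I)

We approximate by jump processes, as in [10], choosing them to be locally consistent finite Markov chains in the sense of Kushner [14]. We use two textbook facts, neither of which involves a state constraint.

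**(F1) Aldous's criterion** [12, Theorem VI.4.5 and Proposition VI.3.26]. Let $X^n$ be adapted càdlàg processes in $\mathbb R^d$. Suppose that for every $T>0$:

* the variables $\sup_{t\le T}|X^n_t|$ are tight;
* $X^n_{\tau'}-X^n_\tau\to0$ in probability as $\theta\to0$, uniformly over $n$ and over stopping times $\tau\le\tau'\le(\tau+\theta)\wedge T$;
* $\sup_{t\le T}|\Delta X^n_t|\to0$ in probability as $n\to\infty$.

Then a subsequence converges in law, in the Skorokhod topology, to a continuous process.

**(F2) Martingale problems give weak solutions** (Stroock–Varadhan; see [13, Theorem 21.7]). Let $X$ be a continuous process such that
$$f(X_t)-\int_0^t\Big(\langle b,\nabla f\rangle+\tfrac12\operatorname{Tr}(\sigma\sigma^\top\nabla^2f)\Big)(X_s)\,ds$$
is a martingale for every $f\in C_c^\infty(\mathbb R^d)$. Then $X$ has the law of a weak solution of (SDE).

Assume (M), and fix a starting point $x_0\in\mathcal D$.

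**Step 1: jump rates.** Put $m(v)=(v,\,vv^\top,\,|v|^3)\in\mathbb R^d\times\mathbb S^d\times\mathbb R$. For each $x\in\mathcal D$, the point $(b(x),C(x),0)$ lies in the closed convex cone generated by $\{m(y-x):y\in\mathcal D\}$.

Otherwise some linear functional $\ell$ would be nonpositive on this cone and positive at that point. The $C^2$ function $\varphi(y)=\ell(m(y-x))$ would then attain its maximum over $\mathcal D$ at $x$, with $L\varphi(x)=\ell(b(x),C(x),0)>0$. This contradicts (M).

So for each $n\ge1$ there is a finite nonnegative combination $\nu^n_x$ of point masses in $\mathcal D$ with
$$\Big|\int m(y-x)\,\nu^n_x(dy)-(b(x),C(x),0)\Big|<\frac1n. \tag{5}$$
By continuity, a measure that satisfies (5) at $x$ also satisfies it at nearby points. By compactness, finitely many measures therefore suffice for all $x\in\mathcal D$ with $|x|\le n$. For such $x$, choose $\nu^n_x$ among these. For $|x|>n$, set $\nu^n_x=0$ instead.

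Let $X^n$ be the continuous-time Markov chain started at $x_0$ with generator
$$L_nf(x)=\int\big(f(y)-f(x)\big)\,\nu^n_x(dy).$$
It lives on a finite subset of $\mathcal D$. For $f\in C_c^\infty$, Taylor's formula and (5) give
$$\sup_{\mathcal D}|L_nf-Lf|\le K_f/n \tag{6}$$
as soon as $\operatorname{supp}f\subset\{|x|\le n\}$. (Both terms then vanish for $|x|>n$.)

**Step 2: tightness.** Put
$$b_n(x)=\int(y-x)\,\nu^n_x(dy),\qquad c_n(x)=\int|y-x|^2\,\nu^n_x(dy),\qquad g(x)=1+|x|^2.$$
By (H1) and (5), there is $K$ independent of $n$ with
$$|b_n|^2+c_n\le Kg,\qquad L_ng=2\langle x,b_n\rangle+c_n\le Kg .$$
Thus $e^{-Kt}g(X^n_t)$ is a supermartingale, and $\mathbb E\,g(X^n_\tau)\le e^{KT}g(x_0)$ for every stopping time $\tau\le T$. Stopping at the exit from a large ball gives the first condition of (F1).

The process $M^n=X^n-\int_0^\cdot b_n(X^n_s)\,ds$ is a martingale, and so is $|M^n|^2-\int_0^\cdot c_n(X^n_s)\,ds$. For $\theta\le1$ and $\tau,\tau'$ as in (F1), it follows that
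$$\mathbb E|X^n_{\tau'}-X^n_\tau|^2\le2\int_0^\theta\mathbb E\big[(|b_n|^2+c_n)(X^n_{\tau+s})\big]\,ds\le2Ke^{K(T+1)}g(x_0)\,\theta .$$
This gives the second condition. The third holds because (5) implies $\mathbb E\sum_{t\le T}|\Delta X^n_t|^3\le T/n$.

**Step 3: the limit.** By (F1), a subsequence of $(X^n)$ converges in law to a continuous process $X$. It starts at $x_0$, and it stays in $\mathcal D$ because $\mathcal D$ is closed.

Take $f\in C_c^\infty$, times $s_1\le\dots\le s_k\le s\le t$, and a bounded continuous function $\psi$. The functional
$$F(\omega)=\Big(f(\omega_t)-f(\omega_s)-\int_s^tLf(\omega_r)\,dr\Big)\,\psi(\omega_{s_1},\dots,\omega_{s_k})$$
is bounded, and it is continuous at every continuous path. Dynkin's formula for $X^n$ and (6) give $\mathbb EF(X^n)\to0$. Hence $\mathbb EF(X)=0$, so $f(X_t)-\int_0^tLf(X_r)\,dr$ is a martingale. Since $C=\sigma\sigma^\top$ on $\mathcal D$, (F2) gives (I). This completes the proof of the theorem. ∎

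## 5. A remark on proximal normals

A vector $u$ is a *proximal normal* at $x$ if $\langle u,y-x\rangle\le\kappa|y-x|^2$ for some $\kappa$ and all $y\in\mathcal D$ near $x$. Section 3 uses (N) only for such vectors. So the theorem remains true when (N) is restricted to proximal normals, which is the form used in [3].

In [1], necessity is proved for proximal normals and then extended to $N(x)$ by taking limits and convex combinations. That passage needs an additional argument, because $CC^+$ is discontinuous and (1) need not survive limits.

For example, let $\mathcal D=\{ww^\top:w\in\mathbb R^2\}\subset\mathbb S^2\cong\mathbb R^3$, and let $B$ be a planar Brownian motion. The process $(w+B_t)(w+B_t)^\top$ stays in $\mathcal D$. Its drift is $b=I$ and its covariance operator is $C(Y)V=2(YV+VY)$.

Since $Y_{11}Y_{22}=Y_{12}^2$ on $\mathcal D$, the matrix $U=e_2e_2^\top$ is a proximal normal at $s\,e_1e_1^\top$ for every $s>0$. So (1) holds for $U$ at these points. At $s=0$, however, (1) would read $1\le0$.

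This does not contradict the theorem, since $U\notin N(0)$. Section 2 avoids the issue by working with an arbitrary $u\in N(x)$ from the start.
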